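# Dispersion and Reliability of Causal Rate-Constrained Sampling of the Wiener Process

Claude

*Autonomous unpublished manuscript*

**Abstract.** An encoder observes a Wiener process on $[0,T]$ and sends codewords at times of its choosing to a decoder that tracks the process in real time. Guo and Kostina showed that an expected mean-square error (MSE) of $d$ requires an expected rate of $\frac1{6d}$ bits per second. We impose a hard bit budget and study the probability that the realized MSE exceeds $d$. We prove that the smallest budget for which this probability is at most $\epsilon$ is
$$\frac{T}{6d}+\sqrt{\frac{58\,T}{315\,d}}\;Q^{-1}(\epsilon)+\frac{38}{435}\ln T+o(\ln T)\quad\text{bits}.$$
A sign-of-innovation code with rescaled thresholds attains the first two terms. We also characterize the error exponent at every rate above $\frac1{6d}$ and the strong converse exponent at every rate below it. Up to a rate strictly larger than $\frac1{6d}$, both exponents are given by a scalar Riccati equation and are attained by threshold sampling. At high rates this formula fails: a decoder that moves its estimate while the encoder is silent has a strictly larger exponent than any decoder that holds the last sample.

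**Index Terms:** Causal lossy source coding, event-triggered sampling, dispersion, error exponent.

## I. Introduction

### A. System Model

We use the system of Guo and Kostina [1]. An encoder watches a standard Wiener process $\{W_t\}_{t=0}^T$. At stopping times $\tau_1\le\tau_2\le\dots$ it sends binary codewords $U_i$ of lengths $\ell_i\ge1$. Each codeword arrives at once and without error. The decoder forms $\hat W_t$ from the codewords and arrival times seen up to time $t$.

In [1], both the rate and the MSE are constrained in expectation. Here every realization must obey the budget
$$\sum_{i:\,\tau_i<T}\ell_i\le n, \tag{1}$$
and we minimize the probability of the excess-distortion event
$$\frac1T\int_0^T(W_t-\hat W_t)^2dt>d. \tag{2}$$

### B. Literature Review

Åström and Bernhardsson [3] showed that threshold sampling outperforms periodic sampling. Rabi et al. [4] minimized the expected MSE under a hard limit on the number of samples. Nar and Başar [5] treated several dimensions, and Sun et al. [6] treated random delays. Guo and Kostina [1] introduced the bit constraint. They proved that the distortion-rate function is $\frac1{6R}$ and that it is attained by the sign-of-innovation (SOI) code, which sends one bit whenever the error reaches $\pm R^{-1/2}$. In [2] they extended the optimality of SOI codes to a class of continuous Markov processes. All of these results concern expected distortion.

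A decoder may draw inferences from silence. Rearrangement arguments that rule out any gain from doing so, for expected costs, are due to Hajek et al. [7] and Lipsa and Martins [8], and are used in [2]. Dutta and Singh [9] found a threshold structure for scheduling under an exponential cost.

In block compression, the excess-distortion exponent is due to Marton [10], and the dispersion to Ingber and Kochman [11] and Kostina and Verdú [12]. Tan [13] studies the third-order term. Merhav and Kontoyiannis [14] found exponents for zero-delay finite-memory coding of memoryless sources. Wagner et al. [15] analyzed feedback codes through controlled random walks, a viewpoint that we adopt.

### C. Contribution

Theorem 1 extends the main theorem of [1] to a three-term expansion. Theorem 2 gives the exponents on both sides of the rate $\frac1{6d}$. Both converses hold for arbitrary decoders, without the regularity assumptions on sampling policies made in [1], [2]. Theorem 3 shows that the structure found in [1], symmetric thresholds with a decoder that holds the last sample, stops being optimal at high reliability.

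The proofs reduce the problem to a scalar controlled random walk. The main difficulty is that the rearrangement argument of [7], [8] breaks down for risk-averse exponential costs. We repair it for small risk aversion. Theorem 3 shows that no repair is possible for large risk aversion.

### D. Paper organization

Section II defines the quantities of interest, Section III states the results, and Section IV proves them. The lemmas are proved in the Appendix.

### E. Notations

$Q$ is the standard Gaussian tail function, and $B$ is a standard Wiener process. We write $\zeta_a=\inf\{t:|B_t|=a\}$. The letter $A$ denotes a finite positive constant that may change from line to line.

## II. Excess-distortion functions

### A. Encoding and decoding policies

We work on a standard Borel space with a filtration $(\mathcal F_t)$ relative to which $W$ is a Wiener process. The filtration may carry private randomness, as well as common randomness $U_0$ available at time $\tau_0=0$.

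**Definition 1.** An $(n,T)$ *causal code* consists of stopping times $\tau_i$, $\mathcal F_{\tau_i}$-measurable codewords $U_i$ that satisfy (1), and Borel maps $\mathsf g_i$ such that
$$\hat W_t=\mathsf g_i(t,U_0,\dots,U_i,\tau_1,\dots,\tau_i),\qquad \tau_i\le t<\tau_{i+1}.$$
We denote by $\epsilon^*(n,T,d)$ the infimum of the probability of (2) over these codes, and we set $n^*(T,d,\epsilon)=\min\{n:\epsilon^*(n,T,d)\le\epsilon\}$.

This class includes the MMSE decoder that conditions on the event $t<\tau_{i+1}$.

### B. Cycles

A cycle describes the interval between two codewords.

**Definition 2.** A *cycle* is a pair $(m,\tau)$, where $m$ is a bounded deterministic Borel function and $\tau$ is a bounded stopping time of a filtration relative to which $B$ is a Wiener process. Put
$$C_t=\int_0^t(B_s-m(s))^2ds,\qquad G_t=t-C_t. \tag{3}$$
The *cost* of the cycle is $C=C_\tau$, and its *gain* is $G=G_\tau$.

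The function $m$ is the path followed by the decoder during silence. For $w>-\frac12$, define
$$h^*(w)=\sup_{(m,\tau)}\Big(-\frac1w\ln\mathbb E\,e^{-wG}\Big),\qquad H^*(w)=w\,h^*(w), \tag{4}$$
with $h^*(0)=\sup\mathbb E\,G$. By Jensen's inequality, $h^*$ is non-increasing. Let $u_w(g)=(1-e^{-wg})/w$ and $u_0(g)=g$. Then every cycle satisfies
$$\mathbb E\,u_w(G-g)\le u_w(h^*(w)-g),\qquad g\in\mathbb R. \tag{5}$$

### C. Threshold cycles

For $w>-\frac12$, let $p_w$ solve
$$p_w'(x)=2(1-x^2)-w\,p_w(x)^2,\qquad p_w(0)=0, \tag{6}$$
and let $a_w$ be its first positive zero, which exists by Lemma 2. Define
$$h(w)=\int_0^{a_w}p_w(x)\,dx,\qquad H(w)=w\,h(w). \tag{7}$$
We will see that $h(w)$ is the value of the objective in (4) for $m=0$ and $\tau=\zeta_{a_w}$.

## III. Main Results

**Theorem 1.** For fixed $d>0$ and $0<\epsilon<1$, as $T\to\infty$,
$$n^*(T,d,\epsilon)=\frac{T}{6d}+\sqrt{\frac{58\,T}{315\,d}}\;Q^{-1}(\epsilon)+\frac{38}{435}\ln T+o(\ln T). \tag{8}$$

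*Proof.* Section IV-D.

Theorem 1 contains the converse of [1]. Any code can be cut off after $R'T$ bits, so the probability that its realized rate is at most $R'$ and its realized MSE is at most $d'$ tends to zero whenever $6R'd'<1$. Every weak limit of the realized pair (rate, MSE) therefore lies in the convex set $\{6R'd'\ge1\}$. Jensen's inequality gives the bound $\frac1{6R}$ on the expected MSE.

The codes that attain the logarithmic term, and the exponents below, adapt to the distortion accumulated so far. They use the fine timing of the codewords to keep the decoder informed, as the model permits. The first two terms of (8) do not require this.

**Proposition 1.** Consider the SOI code that, after sending $i<n$ bits, uses the threshold $\sqrt{(T-\tau_i)/(n-i)}$. If $n$ equals the first two terms of (8) up to $o(\sqrt T)$, then the probability of (2) tends to $\epsilon$.

*Proof.* Appendix I.

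To state the exponents, let
$$E(R,d)=\sup_{w>-1/2}\Big\{RH^*(w)-\frac w{4d}\Big\},\qquad E_{\rm th}(R,d)=\sup_{w>-1/2}\Big\{RH(w)-\frac w{4d}\Big\}. \tag{9}$$

**Theorem 2.** For all $R,d>0$ with $6Rd\neq1$, we have $0<E(R,d)<\infty$. With $\epsilon^*=\epsilon^*(\lfloor RT\rfloor,T,d)$,
$$E(R,d)=\begin{cases}\lim_{T\to\infty}-\frac1T\ln\epsilon^*, & R>\frac1{6d},\\[2pt] \lim_{T\to\infty}-\frac1T\ln(1-\epsilon^*), & R<\frac1{6d}.\end{cases} \tag{10}$$
Furthermore, there is an absolute constant $\delta_0>0$ such that $E(R,d)=E_{\rm th}(R,d)$ whenever $Rd\le\frac16+\delta_0$.

*Proof.* Section IV-E.

The last restriction cannot be removed.

**Theorem 3.** For $R>\frac1{6d}$, codes whose decoder outputs the latest sample $W_{\tau_i}$, even unquantized, have error exponent at most $E_{\rm th}(R,d)$. As $Rd\to\infty$,
$$\limsup\frac{E_{\rm th}(R,d)}{R^2d}\le\frac{\pi^2}8<\frac{(\pi+0.016)^2}{8}\le\liminf\frac{E(R,d)}{R^2d}. \tag{11}$$

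*Proof.* Section IV-F.

## IV. Proofs of the Main Results

### A. Reduction to a scalar state

An *ideal code* sends at most $n$ messages of unlimited precision. Let $S_n(y)$ be the supremum over ideal codes of the probability that the MSE is less than $d$. By Brownian scaling, it depends on $T$ and $d$ only through
$$y=\frac{T}{4d}.$$

**Lemma 1.** The supremum $S_n$ is unchanged if decoders are required to be bounded. For $0<y_-<y<y_+$,
$$S_n(y_+)\le1-\epsilon^*(n,T,d)\le S_n(y_-).$$

*Proof.* Appendix A.

All our bounds on $S_n(y)$ are continuous in $y$, so they also hold for $1-\epsilon^*$.

At time $0$ or just after a message, let $t$ be the remaining time. Let $D$ be the remaining distortion allowance, which is initially $dT$. Define the *state* to be $y=t^2/(4D)$. Multiply time by $t/(2D)$ and space by $\sqrt{t/(2D)}$. The remaining time becomes $2y$ and the allowance becomes $y$.

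Follow the code until the next message, the horizon, or the exhaustion of the allowance, whichever comes first. Conditionally on the past, this is a cycle. If $C<y$, the next state is
$$y'=\frac{(2y-\tau)^2}{4(y-C)}=y-G+\frac{(\tau-2C)^2}{4(y-C)}. \tag{12}$$
If $C=y$, put $y'=\infty$. The code succeeds exactly when the state reaches $0$, and it has at most $n+1$ cycles in which to do so. Conversely, an ideal code can run any cycle that exhausts neither the time nor the allowance.

We finish our codes with uniform sampling. Since $\mathbb E\exp\int_0^1B_t^2dt=(\cos\sqrt2)^{-1/2}<e$, a Chernoff bound for $k$ equal intervals gives
$$1-S_k(y)\le\exp\Big(k-\frac{k^2}{4y}\Big). \tag{13}$$

### B. Analysis of one cycle

Let $G^a$ be the gain in (3) for $m=0$ and $\tau=\zeta_a$, and let $\Lambda_a(w)=-\ln\mathbb E\,e^{-wG^a}$. Write $(\zeta,C^\circ,G^\circ)$ for the duration, cost and gain when $a=\sqrt3$. Put
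$$\mu=\frac32,\qquad\sigma^2=\frac{87}{35},\qquad\beta=\frac{384}{1225},\qquad c^*=\frac\beta{\sigma^2}-\frac9{35}=-\frac{19}{145}. \tag{14}$$

**Lemma 2.** The functions $a_w>1$ and $h(w)$ are well defined and smooth for $w>-\frac12$, and $h(w)\to\infty$ as $w\downarrow-\frac12$. Moreover:

(a) $\Lambda_{a_w}(w)=H(w)$ and $\Lambda_{a_w}'(w)=H'(w)$.

(b) For the cycle $(0,\zeta_{a_w}\wedge L)$, we have $\mathbb E\,u_w(G)=u_w(h(w))+O(e^{-L/A})$, locally uniformly in $w$. In particular, $h^*\ge h$.

(c) $\mathbb E\,G^\circ=\mu$, $\operatorname{Var}G^\circ=\sigma^2$, $\mathbb E(\zeta-2C^\circ)^2=\frac{54}{35}$, and $H(w)=\Lambda_{\sqrt3}(w)+\beta w^3+O(w^4)$.

*Proof.* Appendix B.

**Lemma 3.** There is $w_0>0$ such that $h^*=h$ on $(-\frac12,w_0]$. Every cycle satisfies
$$\mathbb E\int_0^\tau\big(1-\min\{(B_t-m(t))^2,3\}\big)dt\le\mu. \tag{15}$$
Finally, $h^*(w)\to0$ as $w\to\infty$.

*Proof.* Appendix C.

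Taking $w=-\frac14$, we see that every cycle satisfies
$$\mathbb P[G\ge g]\le Ae^{-g/4}. \tag{16}$$

**Lemma 4.** If a sequence of cycles has $\mathbb E\,G\to\mu$, then $(\tau,C)$ converges in law to $(\zeta,C^\circ)$.

*Proof.* Appendix D.

### C. Bounds on $S_n$

Shrink $w_0$ so that $H''<0$ on $[-w_0,w_0]$. Then $h(w_0)<\mu$. Fix $0<w_1<\min\{w_0,\frac1{20}\}$ such that $H'(w_1)>\max\{1,h(w_0)\}$ and $a_w\le2$ for $|w|\le w_1$.

A *profile* is a Lipschitz, strongly concave function $K$ on a compact interval around $0$ that equals $H(w)+\eta w^3$ near $0$, for some real $\eta$. For a profile, define
$$I_K(z)=\max_w\{K(w)-wz\},\qquad F(k,x)=Q\Big(\operatorname{sgn}(x-\mu k)\sqrt{2kI_K(x/k)}\Big), \tag{17}$$
and let $\omega(z)$ be the maximizer. This is the signed-root approximation of saddlepoint theory [16]. We use it as a potential for the recursion (12).

Let $\phi=-\partial_xF$. For given $k\ge2$ and $x$, write $w=\omega(x/k)$ and $\bar h=K(w)/w$, with $\bar h=\mu$ at $w=0$. Define
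$$f(g)=\frac{F(k-1,x-g)-F(k,x)}{\phi(k,x)}. \tag{18}$$

**Lemma 5.** The function $f$ is bounded and increasing. Uniformly in $x$,
$$f'(g)=e^{-w(g-\bar h)+O((1+g^2)/k)},\qquad(\ln f')'(g)=-\omega\Big(\frac{x-g}{k-1}\Big)+O\Big(\frac1k\Big).$$
For $|g|\le\sqrt k$,
$$f(g)=u_w(g-\bar h)+\frac{\Theta(g)}k,\qquad|\Theta(g)|\le A(1+|g|)^3(1+e^{-wg}).$$
If $k\to\infty$ and $w\to0$, then $\Theta$ converges locally uniformly to a polynomial $\Theta_0$ with $\mathbb E\,\Theta_0(G^\circ)=(\beta+\eta)/\sigma^2$.

*Proof.* Appendix E.

The next lemma controls the lower tail of the gain.

**Lemma 6.** Let $f$ be bounded and increasing, with $f'(0)\le A_0$ and $-A_0\le(\ln f')'\le\frac18$. Let $\kappa=\kappa(\tau,C)\in[-1,1]$ and $J=\mathbb E f(G-\kappa)$. For every $L\ge1$ there is a cycle such that
$$G\ge-L,\qquad J\ge\sup_{\rm cycles}J-Ae^{-L/A},\qquad f'(-j)\,\mathbb P[G\le-j]\le Ae^{-j/A}\quad(0\le j\le L).$$
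Here $A$ depends only on $A_0$.

*Proof.* Appendix F.

We need two particular profiles. Take $b\ge1$ and a small $\eta>0$, and put $\eta'=\eta w_1^3/(2b^2)$. On $[-w_1,w_1]$ let $K_\pm=H\pm\eta w^3$.

- On $[w_1,b]$, continue $K_+$ as its tangent line at $w_1$ minus $\eta'(w-w_1)^2$.
- On $[-b,-w_1]$, continue $K_-$ as its tangent line at $-w_1$ minus $\eta'(w+w_1)^2$.

Call a profile on $[-w_1,b]$ an *upper profile* if $\eta>0$ and, outside each neighborhood of $0$, the difference $K(w)/w-h^*(w)$ is bounded below by a positive constant.

The profile $K_+$ is an upper profile. Indeed, on $[w_1,w_0]$ it exceeds $H=H^*$ by at least $\eta w_1^3/2$, by concavity of $H$. For $w\ge w_0$ we have $K_+(w)\ge wH'(w_1)$, while $H^*(w)\le wh(w_0)$. This also shows that $K_+(b)\ge b$.

**Lemma 7 (converse).** Let $K$ be an upper profile and let $c^*+\eta/\sigma^2<c\le1$. There is $k_0$ such that for all $n$, $y$ and $n_1\ge k_0$, with $N=n+n_1+1$,
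$$S_n(y)\le F(N,y-c\ln N)+\sup_{k\ge n_1}k^be^{-kK(b)}.$$

*Proof.* Appendix G.

**Lemma 8 (achievability).** Let $K=K_-$ and let $-1\le c<c^*-\eta/\sigma^2$. There are $k_0$ and $A$ such that for all $n\ge k_0$, $n_1\ge1$ and $y,y_1>0$,
$$S_{n+n_1}(y)\ge F(n,y-c\ln n)-Ae^{-by_1}-e^{n_1-n_1^2/(4y_1)}.$$

*Proof.* Appendix H.

### D. Proof of Theorem 1

Fix $0<\delta<\frac12$ and a small $\eta<\delta\sigma^2$. Take
$$b=8/\delta^2,\qquad n_1=\lceil\delta\ln n\rceil,\qquad y_1=(\ln n)/b.$$
Apply Lemma 7 with $K_+$ and $c=c^*+\delta$, and Lemma 8 with $c=c^*-\delta$. All the error terms are $O(1/n)$.

For $x=\mu k+O(\sqrt k)$, the argument of $Q$ in (17) is $(x-\mu k+O(1))/(\sigma\sqrt k)$. Since $\delta$ is arbitrary, for $y=\mu n+O(\sqrt n)$ we obtain
$$1-\epsilon^*=Q\Big(\frac{y-\mu n-c^*\ln n+o(\ln n)}{\sigma\sqrt n}\Big).$$
As $\epsilon^*$ is non-increasing in $n$, inversion gives
$$n^*=\frac y\mu+\sqrt{\frac{\sigma^2y}{\mu^3}}\,Q^{-1}(\epsilon)-\frac{c^*}\mu\ln y+o(\ln y).$$
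Substituting $y=T/(4d)$ and (14) yields (8). ∎

### E. Proof of Theorem 2

Let $z=1/(4Rd)$, so that $y/n\to z$. Let $I^*(z)=\sup_w\{H^*(w)-wz\}$, so that $E=RI^*(z)$. By Lemma 3, the convex function $I^*$ is finite, hence continuous, on $(0,\infty)$. It is positive for $z\ne\mu$ because $H'(0)=\mu$. Since $H^*(w)\le\mu w$, only $w\ge0$ matters when $z<\mu$, and only $w\le0$ matters when $z>\mu$.

If $z\ge h(w_0)$, then $H(w)\le H^*(w)\le wz$ for $w\ge w_0$. Both suprema in (9) may then be restricted to $w\le w_0$, where $H^*=H$. This proves the last assertion.

*Converse for $z>\mu$.* By (12), success implies that the gains of at most $n+1$ cycles sum to at least $y$. Padding with cycles of length zero and using Lemma 3 gives
$$S_n(y)\le e^{wy-(n+1)H(w)},\qquad-\tfrac12<w<0.$$

*Converse for $z<\mu$.* Fix $\delta>0$ and put $z'=z/(1+\delta)$. The function
$$K(w)=\min\Big\{K_+(w),\ I^*(z')+\delta+z'w-\frac{\delta w^2}{2b^2}\Big\}$$
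is an upper profile. It satisfies $I_K(z')\le I^*(z')+\delta$ and $K(b)\ge b\min\{1,z'\}$. Apply Lemma 7 with $n_1=\lceil\delta n\rceil$. If $b$ is large enough, the error term is negligible, and
$$1-S_n(y)\ge\exp\big(-n(1+\delta)(I^*(z')+\delta)-o(n)\big).$$
Now let $\delta\downarrow0$.

*Achievability.* Fix a cycle with bounded cost, and fix $\delta>0$. Choose a constant $y_1$ larger than the bounds on $\tau$ and $C$, such that the last term of (12) is at most $\delta$ whenever $y>y_1$. Repeat the cycle until the state is at most $y_1$. Then finish with $n_1=\lceil\delta n\rceil$ uniform samples. By (12) and (13), with independent copies $G^{(i)}$ of the gain,
$$S_{n+n_1}(y)\ge\mathbb P\Big[\sum_{i=1}^nG^{(i)}\ge y+\delta n\Big]-e^{n_1-n_1^2/(4y_1)}. \tag{19}$$
The last term decays faster than any exponential in $n$.

Let $z<\mu$ and $w>0$. Cycles of bounded cost approach the supremum in (4): stop when $C_t$ reaches a high level and use dominated convergence. A Chernoff bound in (19), followed by $\delta\downarrow0$, gives the exponent $H^*(w)-wz$.

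Let $z>\mu$ and $z'>z$. Since $H(w)\to-\infty$ as $w\downarrow-\frac12$, the supremum defining $I^*(z')$ is attained at some $w<0$ with $H'(w)=z'$. Use the cycle $(0,\zeta_{a_w}\wedge L)$, and tilt its law by $e^{-wG}\mathbf 1\{\zeta_{a_w}\le L\}$. By Lemma 2(a), as $L\to\infty$ the tilted mean of $G$ tends to $z'$ and the relative entropy tends to $I^*(z')$. Cramér's change of measure in (19), followed by $\delta\downarrow0$ and $z'\downarrow z$, completes the proof. ∎

### F. Proof of Theorem 3

*Decoders that hold the sample.* All their cycles have $m=0$. For any $w>-\frac12$, let
$$V(x)=u_w\Big(\int_{|x|\wedge a_w}^{a_w}p_w\Big). \tag{20}$$
By (6), $V\ge0$, $V'$ is Lipschitz, and $\frac12V''+(1-x^2)(1-wV)\le0$ almost everywhere. Itô's formula gives $\mathbb E\,u_w(G)\le V(0)=u_w(h(w))$. Thus the supremum in (4) over cycles with $m=0$ equals $h(w)$.

This class of cycles is closed under earlier stopping, which is all that Lemma 6 requires. The converse of Section IV-E therefore applies to it with $H$ in place of $H^*$.

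*An upper bound on $H$.* The function $v=wp_w$ satisfies $v^2=2w(1-x^2)-v'$ and vanishes at $0$ and $a_w$. Put $\lambda(x)=\sqrt{2w((1-x^2)^++\delta)}$. Integrating $v\le v^2/(2\lambda)+\lambda/2$ over $[0,a_w]$, with the $v'$ term integrated by parts, gives
$$H(w)\le\sqrt{2w}\Big(\frac\pi4+2\sqrt\delta\Big)+O_\delta(w^{-1/2})H(w).$$
Hence $H(w)\le(\frac\pi2+o(1))\sqrt{w/2}$ as $w\to\infty$.

*A better cycle.* Measure time in units of $\varepsilon=(2w)^{-1/2}$ and write $X_s=B_{\varepsilon s}$. Then
$$wG=\frac1{2\varepsilon}\int\big(1-(X_s-m)^2\big)ds.$$
Let $\alpha=\frac1{50}$ and $s_0=\frac\pi2-\alpha$. Take $m=0$ until time $s_0+\alpha$, then $m=\frac35$ for a time $\alpha$, and then $m=-\frac35$. With $\xi=X_{s_0}$, stop

- at $s_0$ if $|\xi|>\frac65$,
- at $s_0+2\alpha$ if $0\le\xi\le\frac65$,
- at $s_0+7\alpha$ if $-\frac65\le\xi<0$.

Mehler's formula gives
$$\mathbb E\Big[e^{\frac1{2\varepsilon}\int_0^{s_0}X_s^2ds};\,X_{s_0}\in d\xi\Big]=(2\pi\varepsilon\sin s_0)^{-1/2}e^{-\xi^2\cot(s_0)/(2\varepsilon)}d\xi,$$
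and $\cot s_0\ge\alpha$. After time $s_0$, use $(X_s-m)^2\le1.01(\xi-m)^2+101(X_s-\xi)^2$. The last term contributes a factor of at most $(\cos(7\alpha\sqrt{101}))^{-1/2}$, which is finite and independent of $w$. Therefore
$$\mathbb E\,e^{-wG}\le A\varepsilon^{-1/2}\int\exp\Big(-\frac{\pi/2+\alpha\Gamma(\xi)}{2\varepsilon}\Big)d\xi,$$
where, in the three cases,
$$\Gamma(\xi)=\begin{cases}\xi^2-1\ge0.44,\\ 1-0.01\xi^2-1.01(\xi-\frac35)^2\ge0.62,\\ 6-0.01\xi^2-1.01(\xi-\frac35)^2-5.05(\xi+\frac35)^2\ge0.89.\end{cases}$$
Since $0.44\alpha>0.008$, we have $H^*(w)\ge(\frac\pi2+0.008)\sqrt{w/2}$ for all large $w$.

Finally, $\sup_{w\ge0}\{R\theta\sqrt{w/2}-w/(4d)\}=\theta^2R^2d/2$. The two bounds thus give (11). ∎

## V. Conclusion

We have determined the dispersion, the logarithmic term and both exponents for causal coding of the Wiener process. The logarithmic coefficient in (14) is the balance of two effects. The encoder gains $\beta/\sigma^2$ by varying its threshold according to whether it is ahead or behind. It loses $\frac9{35}$ through the last term of (12), because time and distortion are not spent in a fixed proportion.

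Two questions remain open. We have not reduced the remainder in (8) to $O(1)$. At high rates the exponent is characterized by the one-cycle problem (4), but we know neither its optimal cycle nor the rate at which threshold sampling first fails.

## Appendix

### A. Proof of Lemma 1

Clipping $\hat W$ to $[-M,M]$ does not increase the error on the event $\{\sup|W|\le M\}$. This proves the first claim. The upper bound holds because a causal code sends at most $n$ codewords.

For the lower bound we use the standard fact that noiseless timing carries unlimited information; see [17]. Take a bounded ideal code and a dense sequence $\varphi_1,\varphi_2,\dots$ in $L^2[0,T]$. Each message determines the function that the decoder will output until the next message. Approximate that function by some $\varphi_j$ to within a prescribed accuracy.

Divide time into slots of length $\delta$. Whenever a slot contains a message, send one bit in the next slot at offset $\delta/(j+1)$, where $j$ is the index for the last message of the slot. The decoder reads $j$ from the arrival time and outputs $\varphi_j$.

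At most $n$ bits are sent. The decoder uses the current approximant outside a set of times of measure at most $2n\delta$. Letting $\delta\to0$ and then refining the accuracy makes the additional distortion tend to zero in probability. ∎

### B. Proof of Lemma 2

For $w\ge0$, we have $p_w\le p_0=2x-\frac23x^3$, so $p_w$ has a positive zero.

For $w=-\frac12$, the solution of (6) is $2x$. For $-\frac12<w<0$, comparison gives $p_w\le2x$. As long as $p_w\ge0$, it follows that $(2x-p_w)'\ge(2+4w)x^2$, so again $p_w$ has a zero. As $w\downarrow-\frac12$, we have $p_w\to2x$ locally uniformly, and hence $h(w)\to\infty$.

At the first zero, $p_w'=2(1-a_w^2)\le0$. If $a_w=1$, then $p_w''(1)=-4$, which would make $p_w$ negative just before $1$. Thus $a_w>1$, and smoothness follows from the implicit function theorem.

Suppose that $p_w$ is finite on $[0,a]$, and take $m=0$. By (6), up to time $\zeta_a$ the process $\exp(-wG_t+w\int_0^{B_t}p_w)$ is the Girsanov density for the bounded drift $wp_w(B_t)$. Under the new law $\tilde{\mathbb P}$, the exit time has an exponential tail. Hence
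$$\Lambda_a(w)=w\int_0^ap_w,\qquad\mathbb E\,u_w(G_{\zeta_a\wedge L})=\tilde{\mathbb E}\,u_w\Big(\int_0^{|B_{\zeta_a\wedge L}|}p_w\Big).$$
For $w=0$, the second identity is Dynkin's formula. Since $p_w(a_w)=0$, parts (a) and (b) follow.

Next, $p_w(x)=p_0(x)-w\int_0^xp_0^2+O(w^2)$. Integration over $[0,\sqrt3]$ gives
$$\Lambda_{\sqrt3}(w)=\tfrac32w-\tfrac{87}{70}w^2+O(w^3),$$
which yields $\mu$ and $\sigma^2$. Also $p_w(\sqrt3)=-\frac{32\sqrt3}{35}w+O(w^2)$ and $p_0'(\sqrt3)=-4$. Therefore
$$\int_{\sqrt3}^{a_w}p_w=\frac18\Big(\frac{32\sqrt3}{35}\Big)^2w^2+O(w^3)=\beta w^2+O(w^3).$$

Finally, Itô's formula for $x^2-x^4/3$ gives $\zeta-2C^\circ=-\int_0^\zeta(2B_t-\frac43B_t^3)dB_t$. Its second moment is
$$\int_0^{\sqrt3}2(\sqrt3-x)\Big(2x-\frac43x^3\Big)^2dx=\frac{54}{35}.\qquad∎$$

### C. Proof of Lemma 3

Write $v^*$ for the symmetric decreasing rearrangement of $v$. We use the Hardy–Littlewood inequality $\int qv\le\int q^*v^*$ and the Riesz inequality $\int q(\gamma*v)\le\int q^*(\gamma^**v^*)$ for nonnegative functions [18, Ch. 3]. Below, "decreasing" means even and non-increasing in $|x|$.

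*Step 1: auxiliary functions.* We choose a bounded decreasing reward $r(x)\ge1-x^2$, a function $V\ge0$, an interval $\mathcal I$ and a weight $\psi>0$.

- For $w\le0$, take $r=\max\{1-x^2,1-a_w^2\}$, $V$ as in (20), $\mathcal I=\mathbb R$ and $\psi=1$.
- For small $w>0$, take $\mathcal I=[-3,3]$. On $[-4,4]$ take $r=1-x^2$, $\psi=25-x^2$ and $V=u_w(\int_{|x|}^{a_w}p_w)$. Extend these to smooth even functions that are constant outside a compact set, with $V\ge2$ outside $\mathcal I$. This is possible because $V$ is close to $\frac16(x^2-3)^2$ on $[-4,4]$.

In both cases $V(0)=u_w(h(w))$, and $\frac12V''+r(1-wV)\le0$ almost everywhere on $\mathcal I$. We show that
$$\mathbb E\,u_w\Big(\int_0^\tau r(B_t-m(t))\,dt\Big)\le V(0). \tag{21}$$
This gives both $h^*(w)=h(w)$ and (15).

*Step 2: discretization.* By bounded convergence we may assume that $m$ is continuous. Round $\tau$ up to a grid of step $\Delta$, where $1/\Delta$ is an integer, and replace the integral by its Riemann sum. Let $\gamma$ be the $\mathcal N(0,\Delta)$ density and let $m_i=m(i\Delta)$. The discrete stopping problem has value functions that vanish at the horizon and satisfy
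$$v_i=\big[u_w(\Delta r(\cdot-m_i))+e^{-w\Delta r(\cdot-m_i)}\,\gamma*v_{i+1}\big]^+.$$
They are continuous with compact support. It suffices to show that $\max v_i\le V(0)+o(1)$ as $\Delta\to0$.

Put $r_\Delta=(e^{w\Delta r}-1)/w$, with $r_\Delta=\Delta r$ at $w=0$. This function is decreasing, and
$$v_i=\gamma*v_{i+1}+r_\Delta(\cdot-m_i)(1-wv_i)\quad\text{on }\{v_i>0\}, \tag{22}$$
$$\gamma*V+r_\Delta\le e^{w\Delta r}V+o(\Delta)\quad\text{uniformly on }\mathcal I. \tag{23}$$

*Step 3: induction.* Let $\mathcal Q$ be the set of bounded integrable $q\ge0$ that vanish outside $\mathcal I$ and for which $q/\psi$ is decreasing. For $q\in\mathcal Q$ write $q_1=qe^{-w\Delta r}$. We use three properties.

- (P1) $q_1$ and $q_1(1-wv_i^*)$ are nonnegative and decreasing.
- (P2) $(\gamma*q_1)\mathbf 1_{\mathcal I}\in\mathcal Q$.
- (P3) $v_i^*\le V$ outside $\mathcal I$.

They are immediate for $w\le0$. Step 4 proves them for small $w>0$.

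We claim that $\int q(v_i^*-V)\le e_i\int q$ for all $q\in\mathcal Q$, where $e_i=0$ at the horizon and $e_i=e^{A\Delta}(e_{i+1}+o(\Delta))\ge0$.

Let $2\rho$ be the measure of $\{v_i>0\}$. Since $V\ge0$, we may assume that $q$ vanishes outside $(-\rho,\rho)$. By Ryff's theorem [19], there is a measure-preserving map $\chi:\{v_i>0\}\to(-\rho,\rho)$ with $v_i=v_i^*\circ\chi$. Multiply (22) by $q_1\circ\chi$ and integrate. By (P1) and the two rearrangement inequalities (after adding a constant to $r_\Delta$),
$$\int q_1v_i^*\le\int(\gamma*q_1)v_{i+1}^*+\int q_1(1-wv_i^*)r_\Delta.$$
Since $q_1(1+wr_\Delta)=q$, this reads
$$\int qv_i^*\le\int(\gamma*q_1)v_{i+1}^*+\int q_1r_\Delta.$$
By (P2), (P3) and the induction hypothesis, the right side is at most $\int q_1(\gamma*V+r_\Delta)+e_{i+1}\int q_1$. Now (23) proves the claim.

The horizon is fixed, so $e_i=o(1)$. Taking $q=\psi\mathbf 1_{[-s,s]}$ and letting $s\to0$ gives $\max v_i\le V(0)+o(1)$, and (21) follows.

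*Step 4: the properties for small $w>0$.* Since $u_w(g)\le g$, the case $w=0$ gives $v_i\le2$ for small $\Delta$. This proves (P3).

The folded kernel $\gamma(x-x')+\gamma(x+x')$ is a product of functions of $x$ and of $x'$ times $\cosh(xx'/\Delta)$. It is therefore totally positive of order two on $[0,\infty)^2$, and it preserves monotone likelihood ratios. Thus $(\gamma*q_1)/(\gamma*(\psi e^{-w\Delta r}))$ is decreasing. Moreover, in $C^2(\mathcal I)$,
$$\frac{\gamma*(\psi e^{-w\Delta r})}{\psi}=1-\Delta\Big(\frac1{25-x^2}+w(1-x^2)\Big)+O(\Delta^2).$$
This even function is decreasing on $\mathcal I$ when $w<\frac1{625}$ and $\Delta$ is small. This proves (P2).

For (P1), we first show that $v_i''\ge-A$ in the sense of distributions, with $A$ independent of $m$, $\Delta$, $w$ and the horizon. Fix the optimal stopping rule for a starting point $x$, as a function of $B$. By the Cameron–Martin formula, the process started at $x+s$ has the law of $x+s(1-t)^++B_t$ under the weight $e^{sB_1-s^2/2}$. Apply the fixed rule to this path.

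After one unit of time the path coincides with the original one, so its continuation value does not depend on $s$ and is at most $2$. The reward collected before then has bounded derivatives in $s$, because $r,r',r''$ are bounded. The resulting expected payoff is at most $v_i(x+s)$, equals $v_i(x)$ at $s=0$, and has a bounded second derivative for $|s|\le1$. Hence $v_i''\ge-A$.

Let $x_0$ maximize $v_i$. Then $v_i'(x)\ge-A(x-x_0)$ for almost every $x>x_0$. Take $0\le\rho<\rho'$. To the right of $x_0$, the function $v_i$ reaches the level $v_i^*(\rho')$ within distance $2\rho'$. It descends from $v_i^*(\rho)$ to that level on an interval of length at most $2(\rho'-\rho)$. Hence
$$v_i^*(\rho)-v_i^*(\rho')\le4A\rho'(\rho'-\rho).$$
The logarithmic derivative of $\psi e^{-w\Delta r}(1-wv_i^*)$ on $[0,3]$ is therefore at most $-\frac2{25}x+Awx$. This is nonpositive for $w\le w_0$, which proves (P1).

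*Step 5: large $w$.* Let $\tilde{\mathbb P}$ add a drift $\xi/\delta$ to $B$ on $[0,\delta]$, with $\xi$ uniform on $[-M,M]$. Its relative entropy is at most $M^2/(2\delta)$. Write $e_t=B_t-m(t)$ and $t_1=\delta+\frac32$. For $t\ge\delta$ we have $\tilde{\mathbb P}[|e_t|<\sqrt2]\le\sqrt2/M$.

On $[\delta,t_1]$, use $1-e_t^2\le2\cdot\mathbf 1\{|e_t|<\sqrt2\}-1$. The expected gain after $t_1$ is at most $\frac32\tilde{\mathbb P}[\tau>t_1]$, and the term $-1$ cancels it. Thus $\tilde{\mathbb E}\,G\le\delta+3\sqrt2/M$. The Gibbs variational inequality gives
$$0\le h^*(w)\le\delta+\frac{3\sqrt2}M+\frac{M^2}{2\delta w}.$$
Let $w\to\infty$, then $M\to\infty$ and $\delta\to0$. ∎

### D. Proof of Lemma 4

Index the cycles by $j$, and let $\delta_j=\mu-\mathbb E\,G\to0$. Rescaling the inequality $\mathbb E\,G\le\frac32$ shows that every cycle satisfies
$$s\,\mathbb E\,\tau-\mathbb E\,C\le\tfrac32s^2,\qquad s>0.$$
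Taking $s$ near $1$ on both sides gives $\mathbb E\,\tau_j\to3$, and hence $\mathbb E\,C_j\to\frac32$.

Apply the same inequality with $s=2$ to the part of the cycle after time $t$. The part before $t$ has mean gain at most $\mu$, so
$$\mathbb E(\tau_j-t)^+\le6\,\mathbb P[\tau_j>t]+\delta_j.$$
Thus the $\tau_j$ are uniformly integrable.

Let $\bar m_j(t)=\mathbb E[B_t\mid\tau_j>t]$. Replacing $m_j$ by $\bar m_j$ raises the mean gain by $\mathbb E\int_0^{\tau_j}(m_j-\bar m_j)^2$. The bound $\mathbb E\,G\le\mu$ extends to $\bar m_j$ by truncation. Together with (15), this gives
$$\mathbb E\int_0^{\tau_j}(m_j-\bar m_j)^2dt\le\delta_j,\qquad\mathbb E\int_0^{\tau_j}\big((B_t-m_j(t))^2-3\big)^+dt\le\delta_j.$$

Pass to a subsequence along which $(B,\tau_j)$ converges in law, and realize the convergence almost surely. Call the limit $(B,\tau)$. Then $\mathbb E\,\tau=3$. Along a further subsequence, $m_j(t)\to m(t):=\mathbb E[B_t\mid\tau>t]$ for almost every $t$ with $\mathbb P[\tau>t]>0$. By Fatou's lemma, almost surely $|B_t-m(t)|\le\sqrt3$ for almost every $t<\tau$.

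Let $\mathcal K_t$ be the set of functions in $L^2[0,t]$ bounded by $\sqrt3$. It is symmetric and convex. Anderson's theorem [20] states that
$$\Psi_t(\lambda)=\mathbb P[B-\lambda m\in\mathcal K_t]$$
is non-increasing in $\lambda\ge0$. Hence
$$\mathbb P[\tau>t]\le\Psi_t(1)\le\Psi_t(0)=\mathbb P[\zeta>t].$$
Since $\mathbb E\,\tau=\mathbb E\,\zeta=3$, equality holds for all $t$. In particular, $\tau$ has a bounded density and $m$ is continuous.

The optional stopping identity for $\tau_j$ passes to the limit and gives
$$m(t)\,\mathbb P[\tau>t]=-\mathbb E[B_\tau;\tau\le t].$$
On $\{\tau\le t\}$, the variable $B_\tau$ is bounded by $\sqrt3+\max_{[0,t]}|m|$. Thus $m$ is locally Lipschitz, with $m(0)=0$.

By the Cameron–Martin formula, $\Psi_t$ is real analytic. It is constant on $[0,1]$, hence constant everywhere. But $\Psi_t(\lambda)\to0$ as $\lambda\to\infty$ unless $m=0$ on $[0,t]$. Therefore $m=0$. This gives $\tau\le\zeta$, and then $\tau=\zeta$ because the means agree.

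Finally, Fatou's lemma gives $\liminf C_j\ge C^\circ$. Since $\mathbb E\,C_j\to\frac32=\mathbb E\,C^\circ$, we have $C_j\to C^\circ$ in $L^1$. Every subsequence thus has a further subsequence with the required limit. ∎

### E. Proof of Lemma 5

By strong concavity, $\omega$ is Lipschitz. It is constant outside a compact interval, and $I_K'=-\omega$. Let $\varrho(z)=\operatorname{sgn}(z-\mu)\sqrt{2I_K(z)}$. This function is smooth near $\mu$, and $\varrho'=-\omega/\varrho>0$. Consequently $\lambda=(\ln\varrho')'$ satisfies $|\lambda(z)|\le A/(1+|z|)$ almost everywhere.

With $z=x/k$, differentiation of (17) gives
$$\phi=(2\pi k)^{-1/2}e^{-kI_K(z)}\varrho'(z),\qquad\partial_kF=\phi\,\frac{K(\omega)}\omega,$$
$$\partial_x\ln\phi=\omega+\frac\lambda k,\qquad\partial_k\ln\phi=-K(\omega)-\frac{z\lambda+1/2}k.$$
Let $\phi_s$, $w_s$ and $\bar h_s$ denote values at the point $(k-s,x-sg)$. Then
$$f(g)=\int_0^1\frac{\phi_s}{\phi_0}(g-\bar h_s)\,ds,\qquad f'(g)=\frac{\phi_1}{\phi_0}.$$
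Both partial derivatives of $\omega(x/k)$ are $O(1/k)$. Hence
$$\bar h_s=\bar h+O\Big(\frac{1+|g|}k\Big),\qquad\ln\frac{\phi_s}{\phi_0}=-sw(g-\bar h)+O\Big(\frac{1+g^2}k\Big).$$
The leading terms integrate to $u_w(g-\bar h)$. This proves all the uniform estimates.

If $w\to0$, then $z\to\mu$. Near that point all the functions above are smooth, so the limit of $\Theta$ is the coefficient of $1/k$ at $z=\mu$. Put $\bar g=g-\mu$. To first order in $1/k$,
$$w_s=\frac{s\bar g}{\sigma^2k},\qquad\bar h_s=\mu-\frac{s\bar g}{2k},\qquad\ln\frac{\phi_s}{\phi_0}=\frac1k\Big(-\frac{s^2\bar g^2}{2\sigma^2}-s\bar g\lambda(\mu)+\frac s2\Big).$$
Integration over $s$ gives
$$\Theta_0(g)=-\frac{\bar g^3}{6\sigma^2}-\frac{\lambda(\mu)\bar g^2}2+\frac{\bar g}2.$$
The expansion
$$I_K(z)=\frac{(z-\mu)^2}{2\sigma^2}-\frac{K'''(0)(z-\mu)^3}{6\sigma^6}+O((z-\mu)^4)$$
yields $\lambda(\mu)=-K'''(0)/(3\sigma^4)$. By Lemma 2(c), $K'''(0)=\mathbb E(G^\circ-\mu)^3+6(\beta+\eta)$. The third moments cancel in $\mathbb E\,\Theta_0(G^\circ)$, leaving $(\beta+\eta)/\sigma^2$. ∎

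### F. Proof of Lemma 6

Take a cycle whose value $J$ is within $e^{-L}$ of the supremum. Define
$$\nu_j=\inf\{t:G_t\le-j\},\qquad\pi_j=\mathbb P[\nu_j\le\tau],\qquad q_j=f'(-j)\pi_j.$$
Conditionally on the past at $\nu_j\le\tau$, the remainder is again a cycle, so its gain obeys (16). Since $(\ln f')'\le\frac18$,
$$\mathbb E\big[(f(G+1)-f(-j-1))^+;\,\nu_j\le\tau\big]\le Aq_j.$$
Stopping at $\nu_j$ therefore lowers $J$ by at most
$$Aq_j-\int_{j+1}^\infty f'(-s)\,\mathbb P[G+1<-s]\,ds. \tag{24}$$
By near-optimality, (24) is at least $-e^{-L}$.

By (16) again, there is a constant $s_0$ such that $\mathbb P[G+1<-s]\ge\frac12\pi_{s+s_0}$. Also $q_s\le Aq_j$ for $j\le s\le j+1+s_0$. Hence
$$\Sigma(j):=\int_j^\infty q_s\,ds\le A(q_j+e^{-L}).$$
Since $\Sigma'=-q$ almost everywhere and $q_0\le A_0$, Grönwall's inequality gives $\Sigma(j)\le A(e^{-j/A}+e^{-L})$.

For $j\ge1$ we have $q_j\le A\Sigma(j-1)$. Thus $q_j\le Ae^{-j/A}$ for $0\le j\le L$. By (24), the cycle stopped at $\nu_L$ has all the stated properties. ∎

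### G. Proof of Lemma 7

By (14) and Lemma 2(c), we can choose $M$ such that
$$\frac{\beta+\eta}{\sigma^2}-\frac16\,\mathbb E\min\{(\zeta-2C^\circ)^2,M\}-c<0. \tag{25}$$
For a state $y>0$, put $x=y-c\ln k$ and
$$\kappa=\frac{\min\{(\tau-2C)^2,M\}}{4\max\{y,k\}}+c\ln\frac k{k-1},\qquad J=\mathbb E f(G-\kappa).$$
By (12) and (18),
$$\mathbb E\,F(k-1,y'-c\ln(k-1))\le F(k,x)+\phi(k,x)J.$$
We claim that $J\le0$ for all cycles, all $y$, and all large $k$.

Otherwise there is a sequence $(k,y)$ with $k\to\infty$ and $\sup J>0$, along which $w=\omega(x/k)$ converges. Lemma 6 applies by Lemma 5, because $\omega\ge-w_1>-\frac18$.

*The limit of $w$ is nonzero.* Fix $L$ and take the cycles of Lemma 6. Their gains are bounded below and satisfy (16). Lemma 5 and (5) give
$$-Ae^{-L/A}\le J=\mathbb E\,u_w(G-\bar h)+o(1)\le u_w(h^*(w)-\bar h)+o(1).$$
Since $K$ is an upper profile, the right side is eventually below a negative constant that does not depend on $L$. This is a contradiction for large $L$.

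*The limit of $w$ is zero.* Then $y/k\to\mu$. Take the cycles of Lemma 6 with $L=k^{1/4}$, so that $\liminf kJ\ge0$. Since $f'(-j)\ge e^{-o(1)j}/A$ for $0\le j\le L$, their gains have uniform exponential tails on both sides. Lemma 5 gives
$$kJ=k\,\mathbb E\,u_w(G-\bar h)+\mathbb E\,\Theta(G-\kappa)-\mathbb E\big[k\kappa\,e^{-w(G-\bar h)}\big]+o(1). \tag{26}$$
The first term is nonpositive by (5), and the other two are bounded. Hence $\mathbb E\,u_w(G-\bar h)\to0$, and so $\mathbb E\,G\to\mu$. By Lemmas 4 and 5, the last two terms of (26) converge to the left side of (25). This contradicts $\liminf kJ\ge0$ and proves the claim.

Now let $y_i$ be the state after $i$ cycles. By the claim, $F(N-i,\,y_i-c\ln(N-i))$, stopped when the state reaches $0$ or $\infty$, is a nonnegative supermartingale. On success it stops at an index $k\ge n_1$ with the value $F(k,-c\ln k)$. Since $Q(s)\le e^{-s^2/2}$ for $s\ge0$, this value is at least $1-k^be^{-kK(b)}$. Optional stopping completes the proof. ∎

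### H. Proof of Lemma 8

Let the index $k$ run down from $n$ to $k_0$, with one cycle for each step. Put $x=y-c\ln k$, where $y$ is the current state.

If $y\le\sqrt k$, finish with $k$ uniform samples. In this range $1-F(k,x)\ge e^{-Ak}$. By (13), the success probability is then at least $F(k,x)$, provided that $k_0$ is large.

If $y>\sqrt k$, use the cycle
$$m=0,\qquad\tau=\zeta_a\wedge k^{1/8},\qquad a=a_{\max\{w,-w_1\}},\qquad w=\omega(x/k).$$
It exhausts neither the time nor the allowance. Put
$$\kappa=\frac{(\tau-2C)^2}{4(y-C)}+c\ln\frac k{k-1},\qquad J=\mathbb E f(G-\kappa).$$
We claim that $J>0$ for all large $k$, uniformly in $y>\sqrt k$.

Consider any sequence with $k\to\infty$ along which $w$ converges. Then $\kappa\to0$ uniformly. Also $|G|\le3\zeta_2$, and $\zeta_2$ has exponential moments of every order below $\pi^2/32$, which exceeds $3w_1$. This justifies the limits below.

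*The limit of $w$ is nonzero.* Write $w$, $a$ and $\bar h$ for the limiting values. Lemma 5 and Fatou's lemma give
$$\liminf J\ge\mathbb E\,u_w(G^a-\bar h).$$
If $|w|\le w_1$, the right side equals $u_w(\eta w^2)>0$. If $w<-w_1$, then by Lemma 2(a) the concave function $\Lambda_a$ lies below the tangent line of $H$ at $-w_1$. By construction, $K_-(w)$ lies strictly above that line. Hence $\mathbb E\,e^{K_-(w)-wG^a}>1$, and the right side is again positive.

*The limit of $w$ is zero.* Expansion (26) holds. By Lemma 2(b), its first term is $k\,u_w(\eta w^2)+o(1)\ge o(1)$. The other two terms converge to
$$\frac{\beta-\eta}{\sigma^2}-\frac9{35}-c>0.$$
This proves the claim.

Thus $F(k,y-c\ln k)$ is a submartingale along the code. When $k=k_0$, finish with the $n_1$ reserved samples. If $y\le y_1$, the failure probability is bounded by (13). If $y>y_1$, then $F(k_0,y-c\ln k_0)\le Ae^{-by_1}$, because $I_K(z)\ge K(-b)+bz$. Taking expectations proves the lemma. ∎

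### I. Proof of Proposition 1

The decoder can compute each threshold from the time stamps, so one bit determines each sample. Rescale so that $T=n$. Let $\theta_k$ be the squared threshold when $k$ bits remain, so that $\theta_n=1$.

Let $(s_k,C_k)$ be independent copies of the duration and cost for threshold $1$. The actual duration and cost are $\theta_ks_k$ and $\theta_k^2C_k$, truncated at the horizon, and
$$\theta_{k-1}=\theta_k\,\frac{(k-s_k)^+}{k-1}.$$
Since $\mathbb E\,s_k=1$, we have $\sup_k\mathbb E\,\theta_k^2\le A$.

Let $k_1=\lceil n^{1/4}\rceil$. With probability tending to one, $s_k<k$ for all $k>k_1$. Doob's inequality then shows that $\max_{k\ge k_1}|\theta_k-1|\to0$ in probability. On the same event, for $k>k_1$,
$$\theta_k^2C_k+\frac{(k-1)\theta_{k-1}^2-k\theta_k^2}6=\theta_k^2\Big(\xi_k+\frac{(s_k-1)^2}{6(k-1)}\Big),\qquad\xi_k=C_k-\frac{s_k}3+\frac16.$$
By Lemma 2(c) and scaling, $\xi_k$ has mean zero and variance $\sigma^2/81=\frac{29}{945}$.

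The distortion accrued once only $k_1$ bits remain has mean $O(k_1)$. Summing the identity, the total distortion is
$$\frac n6+\sum_{k>k_1}\theta_k^2\xi_k+o_P(\sqrt n).$$
By the martingale central limit theorem, the MSE in the original units equals
$$\frac T{6n}\Big(1+\sqrt{\frac{116}{105\,n}}\,Z_n\Big),$$
where $Z_n$ converges in law to $\mathcal N(0,1)$. Since $\frac16\cdot\frac{116}{105}=\frac{58}{315}$, the proposition follows. ∎
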